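\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Comp}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\Bo}{\mathsf B}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\go}{\xrightarrow{\ \eta\ }}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Sharp domains of analyticity for anisotropic 1D PDE]{Sharp domains of analyticity for the exact controllability of anisotropic 1D partial differential equations}
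\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local exact boundary controllability on $(0,1)$ of the equation $\p_t^Ny=\zeta\p_x^My+f(x,y,\dots,\p_x^{M-1}y)$, where $1\le N<M$, $f$ is analytic, and arbitrary homogeneous boundary conditions are imposed at $x=0$. Laurent, Rivas and Rosier obtained it between small compatible states holomorphic in a disc of radius larger than $4Me^{N/(Me)}$. We find the optimal value of this constant for all $M$ and $N$. It is $1$ for $N=1$, and it is larger than $1$ for $N\ge3$. For $N\le2$ we also determine the states between which local exact controllability holds, for every $f$ and every set of boundary conditions. They are the compatible states that are holomorphic in an explicit polygon and smooth up to its boundary. The same description is false for every $N\ge3$. No well-posedness is assumed, and the results cover the Korteweg-de Vries, Boussinesq and Kuramoto-Sivashinsky equations.
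\end{abstract}
\maketitle

\textbf{2020 Mathematics Subject Classification:} 93B05, 93B03, 35G20.

\medskip
\textbf{Keywords:} exact controllability; reachable states; optimal radius; Gevrey functions; ill-posed problems.

\tableofcontents

\section{Introduction}

Let $1\le N<M$ be integers and let $T>0$. We consider the system
\begin{align}
\p_t^Ny&=\zeta\,\p_x^My+f(x,Y^x), && x\in[0,1],\ t\in[0,T],\label{eq}\\
BY^x(0,t)&=0, && t\in[0,T],\label{bc}\\
Y^t(x,0)&=Y_0(x), && x\in[0,1],\label{ic}
\end{align}
where
\[
Y^x:=(y,\p_xy,\dots,\p_x^{M-1}y),\qquad Y^t:=(y,\p_ty,\dots,\p_t^{N-1}y),
\]
$\zeta\in\R\setminus\{0\}$, and $B$ is a real matrix with $M$ columns. The controls are the traces of $y$ at $x=1$. The function $f$ is real and analytic near $[0,1]\times\{0\}\subset\R^{M+1}$ and satisfies $f(x,0)=0$. It includes the linear lower order terms, which may be large. Given a compact convex set $S\subset\C$, we say that $f$ is \emph{holomorphic over $S$} if it extends holomorphically to a neighborhood of $S\times\{0\}$ in $\C^{M+1}$. We set
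\[
\lambda:=\frac MN,\qquad s:=\frac NM,\qquad \beta:=\frac{\pi N}{2M},\qquad d:=\dim\ker B .
\]
We assume $d\ge1$, since for $d=0$ the only analytic state compatible with \eqref{bc} is $0$. The heat equation (forward or backward) and the Korteweg-de Vries, Boussinesq and Kuramoto-Sivashinsky equations are of the form \eqref{eq}.

Two classes of states will be used. For $R>1$ and $C>0$, $\mathcal R_{R,C}$ is the set of the sums of the series $\sum\alpha_nx^n/n!$ with $|\alpha_n|\le Cn!/R^n$ for all $n$. For a compact convex set $S\supset[0,1]$, $A^p(S)$ is the space of the functions that are holomorphic in the interior of $S$ and whose derivatives of order at most $p$ are continuous on $S$. It carries the norm $\max_{k\le p}\sup_S|u^{(k)}|$. For $S=[0,1]$ this means $C^p([0,1])$. We put $A^\infty(S):=\bigcap_pA^p(S)$. Finally, $y\in G^{1,\lambda}$ means that $|\p_x^k\p_t^ny|\le C^{1+k+n}k!\,(n!)^\lambda$ on $[0,1]\times[0,T]$ for some $C$ and all $k,n$.

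A small state $Y\in C^\infty([0,1])^N$ determines a unique formal solution $\sum_ny_n(x)t^n/n!$ of \eqref{eq} with $(y_0,\dots,y_{N-1})=Y$.

\begin{definition}
The \textbf{compatibility set} $\Comp$ consists of the states $Y$ such that
\[
B\big(y_n,y_n',\dots,y_n^{(M-1)}\big)(0)=0\qquad\forall n\in\N .
\]
For $\eta\in(0,\infty]$, we write $Y_0\go Y_1$ if \eqref{eq}-\eqref{ic} has a solution $y\in C^\infty([0,1]\times[0,T])$ with $Y^t(\cdot,T)=Y_1$ and $\|y\|_{C^{M+1}}\le\eta$.
\end{definition}

States may be complex-valued. The solutions that we construct are real whenever the states are real.

The set $\Comp$ was introduced by Laurent, Rivas and Rosier. Their main result \cite[Theorem 1.2]{LRR} joins any two states of $(\mathcal R_{R,C})^N\cap\Comp$ by a solution in $G^{1,\lambda}$. It requires that $C$ be small, and that $R$ and the radii of convergence of $f$ exceed $4Me^{1/(\lambda e)}$. They point out that this constant is probably not optimal \cite[Remark 1]{LRR}.

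As far as we know, sharp results were available only for the heat equation. After \cite{MRR,DE}, its reachable space was identified with a Bergman space on a square in \cite{HO}; see \cite{KNT} for smoother inputs. Small potentials and some semilinear terms were added in \cite{ELT}. General semilinear heat equations were treated on a large disc in \cite{LR}, and on rhombi arbitrarily close to the square in \cite{ET}. For the linear Korteweg-de Vries equation, states holomorphic in a large enough disc were reached in \cite{MRRR}.

Our results are expressed through the directions of the spatial exponents of the modes $e^{i\tau t+\kappa x}$, $\tau\in\R$, of the principal part of \eqref{eq}. Let
\[
\Omega_\pm:=\{\omega\in\C:\ \omega^M=\sgn(\zeta)(\pm i)^N\},\qquad\Omega:=\Omega_+\cup\Omega_- .
\]
The set $\Omega$ consists of $2M$ equally spaced points of the unit circle if $N$ is odd, and of $M$ such points if $N$ is even. Let $\rho_1\ge\dots\ge\rho_M$ be the real parts of the points of $\Omega_+$. They are also those of the points of $\Omega_-=\overline{\Omega_+}$. We define
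\begin{gather}
R^*:=\frac{\rho_1}{\cos\beta},\qquad \rho:=\max(\rho_d,0),\\
K:=\{z\in\C:\ \Re(\omega z)\le\max(\rho,\Re\omega)\quad\forall\omega\in\Omega\}.
\end{gather}
Explicitly,
\[
R^*=\frac1{\cos\frac{\pi N}{2M}}\times
\begin{cases}
\cos\frac\pi{2M}&\text{if $N$ is odd},\\
\cos\frac\pi M&\text{if $N$ is even and $(-1)^{N/2}\zeta<0$},\\
1&\text{if $N$ is even and $(-1)^{N/2}\zeta>0$},
\end{cases}
\]
so that $1\le R^*\le M$. The set $K$ is a compact convex polygon containing $[0,1]$, possibly reduced to this segment.

The first result gives the optimal radius.

\begin{theorem}\label{thm1}
Let $1\le N<M$ and $T>0$, and let $f$ be holomorphic over $\overline D(0,R^*)$.
\begin{enumerate}
\item Let $R>R^*$ and $\eta>0$. There is $C>0$ such that $Y_0\go Y_1$ for all $Y_0,Y_1\in(\mathcal R_{R,C})^N\cap\Comp$, with a solution $y\in G^{1,\lambda}$.
\item Let $1<R<\rho/\cos\beta$; for $d=1$ this reads $1<R<R^*$. There is $\eta>0$ such that, for every $C>0$, the property $0\go Y\go0$ fails for some real $Y\in(\mathcal R_{R,C})^N\cap\Comp$. If $f$ is linear in $Y^x$, one can take $\eta=\infty$.
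\end{enumerate}
\end{theorem}

Thus $R^*$ is the smallest constant that can replace $4Me^{1/(\lambda e)}$ for all $B$. For equations of order one or two in time, we obtain the exact class of states for each $B$.

\begin{theorem}\label{thm2}
Let $N\in\{1,2\}$, $M>N$ and $T>0$, and let $f$ be holomorphic over $K$.
\begin{enumerate}
\item There is an integer $p=p(M,N)$ such that, for every $\eta>0$, one can find $\delta>0$ for which $Y_0\go Y_1$ whenever $Y_0,Y_1\in A^\infty(K)^N\cap\Comp$ have norm at most $\delta$ in $A^p(K)^N$. If $Y_0,Y_1\in\Comp$ are holomorphic and small enough on a given neighborhood of $K$, one can take $y\in G^{1,\lambda}$.
\item Conversely, there is $\eta>0$ such that $0\go Y\go0$ implies $Y\in A^\infty(K)^N\cap\Comp$.
\end{enumerate}
\end{theorem}

So any set of states that contains $0$, and in which any two states are joined by small smooth solutions, lies in $A^\infty(K)^N\cap\Comp$. The return to $0$ in (2) is there because \eqref{eq} may smooth in either direction of time. It can be dropped for parabolic problems, for which we obtain the reachable states.

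\begin{theorem}\label{thm3}
Let $N=1$, $M$ even, $(-1)^{M/2}\zeta<0$ and $d=M/2$, and let $f$ be holomorphic over $K$. There is $\eta>0$ such that $0\go Y$ implies $Y\in A^\infty(K)\cap\Comp$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $f$ is linear in $Y^x$, the smallness conditions disappear by homogeneity. They cannot be removed in general for real solutions. For instance, those of $\p_ty=\p_x^2y-y^3$ lie below the supersolution $(2t)^{-1/2}+\sqrt2/x+\sqrt2/(1-x)$.
\item Theorem \ref{thm2}(2) and its proof are valid for all $N$, but Theorem \ref{thm2}(1) is false for every $N\ge3$. Indeed, for $d=1$ the polygon $K$ is then regular with circumradius $\rho_1/\cos(\pi/\#\Omega)<R^*$, and Theorem \ref{thm1}(2) applies.
\item For $N\ge3$ and a given $B$ with $\rho<\rho_1$, we only show that the best radius lies between $\rho/\cos\beta$ and $R^*$. Its value remains open.
\item The proof of Theorem \ref{thm1}(1) keeps the plan of \cite{LR,LRR}: compute the jet of time derivatives at $x=0$, interpolate it, and solve a Cauchy problem in $x$. Here each step is carried out with its sharp constant. The factor $\cos\beta$ is the optimal loss in Gevrey interpolation, which is due to Mityagin \cite{Mi}. A detailed proof is given by Davron and Lissy \cite{DL}, who also use exponential weights in the time frequency for the linear heat equation.
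\item The proof of Theorem \ref{thm2} is different. On $K$, the linear equation can be solved both forward and backward in time, by integrating each mode from a suitable vertex. Patching the two solution operators gives an inverse, modulo a compact operator, that preserves supports in time. For the heat equation, backward solvability on the square was obtained through the rotation $z\mapsto iz$ by Strohmaier and Waters \cite{SW}, and used again in \cite{ET}.
\end{enumerate}
\end{remark}

Examples are given in Section \ref{s:ex}. Section \ref{s:space} introduces the function spaces and treats \eqref{eq} as an equation in the space variable. Section \ref{s:jets} deals with jets and their interpolation, and Section \ref{s:inv} with the inverse that preserves supports. The three theorems are proved in Section \ref{s:proofs}. Four elementary lemmas are collected in the Appendix.

\section{Examples}\label{s:ex}

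\subsection{The Korteweg-de Vries equation}
Consider $\p_ty=\p_x^3y+\p_xy+y\p_xy$ with $y(0,t)=\p_xy(0,t)=0$. Then $R^*=1$, whereas the constant of \cite{LRR} is about $13.6$. Here $d=1$, and $K$ is the regular hexagon whose vertices are the sixth roots of unity. With a single condition at $x=0$, we have $K=[0,1]$.

\subsection{The Boussinesq equation}
Consider $\p_t^2y=\pm\p_x^4y+\p_x^2y-\p_x^2(y^2)$, for which the constant of \cite{LRR} is about $19.2$.

For the bad equation (sign $+$), $R^*=1$. With two or three conditions at $x=0$, $K$ is the square $|\Re z|+|\Im z|\le1$. If the conditions are $\p_xy=\p_x^3y=0$, the states of Theorem \ref{thm2} are the pairs of even functions of $A^\infty(K)$, by \cite[Proposition 1.3]{LRR}.

For the good equation (sign $-$) with at most two conditions, $K=[0,1]$ and no analyticity is needed. With three conditions, $K$ is the square with vertices $\pm1\pm i$, and the optimal radius is $R^*=\sqrt2$.

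\subsection{The Kuramoto-Sivashinsky equation}
Consider $\p_ty=-\p_x^4y-\p_x^2y-y\p_xy$. Then $R^*=1$, against about $17.5$ in \cite{LRR}. With two conditions at $x=0$, the vertices of $K$ are $1$ and $(\sqrt2-1)e^{ik\pi/4}$, $2\le k\le6$, and Theorem \ref{thm3} applies. If the conditions are $y=\p_x^2y=0$, then $A^\infty(K)\cap\Comp$ consists of the odd functions of class $A^\infty$ on the rhombus with vertices $\pm1$, $\pm i(\sqrt2-1)$.

\section{Cauchy and boundary value problems in the space variable}\label{s:space}

\subsection{Normal form of the system}
After rescaling time, we may assume $\zeta=\pm1$. The substitution
\[
y=\tilde y\,\exp\Big(-\frac\zeta M\int_0^x\p_{y_{M-1}}f(x',0)\,dx'\Big)
\]
removes the linear term of order $M-1$. It replaces $B$ by a real matrix of the same rank. It does not affect our statements, because the inequalities on $R$ are strict. Writing $z$ for the complex space variable, we may therefore assume that \eqref{eq} reads
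\begin{equation}\label{normal}
Ly=F(y),\qquad L:=\p_z^M-\zeta\p_t^N-V,\qquad V:=\sum_{k\le M-2}V_k(z)\p_z^k .
\end{equation}
Here $F(y)=\sum_{|\vec p|\ge2}F_{\vec p}(z)(Y^x)^{\vec p}$, and $\sup_S|F_{\vec p}|\le C^{|\vec p|}$ if $f$ is holomorphic over $S$.

After row reduction, \eqref{bc} reads
\[
\Bo y:=\big(B_i(\p_z)y|_{z=0}\big)_{1\le i\le M-d}=0,
\]
where the $B_i$ are real monic polynomials with distinct degrees $m_i<M$.

\subsection{Gevrey type functional spaces}
We use a function $h:\Omega\to[0,\infty)$ of one of the two forms
\begin{align}
h(\omega)&=r,&& r>\rho_1,\label{hconst}\\
h(\omega)&=\max(\rho,\Re\omega)+\e,&&\e\ge0 .\label{hpoly}
\end{align}
Let
\[
\phi(z):=\min_{\omega\in\Omega}\big(h(\omega)-\Re(\omega z)\big),\qquad K_h:=\{\phi\ge0\}.
\]
The function $\phi$ is concave, and $K_h=K$ in the case \eqref{hpoly} with $\e=0$.

Let $S$ be either $K_h$ or $[0,1]$, and assume that $f$ is holomorphic over $S$. For $\nu\in[0,\infty]$ we introduce the weight
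\[
\Phi(z,\tau):=\phi(z)\min(|\tau|,\nu)^s .
\]
Thus $\nu=0$ means no weight, and $\nu=\infty$ gives the full weight. With $\jt:=1+|\tau|$, we set, for functions on $S$,
\[
|g|_\tau:=\sup_{z\in S}e^{\Phi(z,\tau)}|g(z)|,\qquad[u]_\tau:=\sum_{k<M}\jt^{s(M-1-k)}|u^{(k)}|_\tau .
\]
Functions on $S\times\R$ are written $u(z,t)=\int_\R e^{i\tau t}\hat u(z,\tau)\,d\tau$.

\begin{definition}
For $m\ge0$, $\Y^m$ and $\X^m$ are the Banach spaces of the functions with $\hat g\in L^1(\R;A^0(S))$, respectively $\hat u\in L^1(\R;A^{M-1}(S))$, and
\[
\|g\|_m:=\int_\R\jt^m|\hat g(\cdot,\tau)|_\tau\,d\tau<\infty,\qquad
\tn u_m:=\int_\R\jt^m[\hat u(\cdot,\tau)]_\tau\,d\tau<\infty .
\]
Their intersections over $m$ are $\Y^\infty$ and $\X^\infty$. We write $\X^m(S,\nu)$ when the parameters need to be displayed. A subscript $J$ denotes the closed subspace of the functions vanishing for $t\notin J$.

A linear operator $A$ between two of these scales is \emph{tame} if $\|Ag\|_m\le C\|g\|_m+C_m\|g\|_0$ for all $m\in\N$, in the relevant norms, with $C$ independent of $m$.
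\end{definition}

The equation $Lu=g$ is understood as an ordinary differential equation for $\hat u(\cdot,\tau)$, for almost every $\tau$. If $y\in\X^\infty$ solves \eqref{normal}, the equation shows that $y\in C^\infty(\R;A^\infty(S))$, and that
\begin{equation}\label{Csmall}
\|y\|_{C^{M+1}([0,1]\times\R)}\to0\quad\text{as }\tn y_{M+N+1}\to0 .
\end{equation}
In the other direction, let $\nu=0$ and $S=[0,1]$, and let $y$ be smooth and vanish for $t$ outside a compact interval $J$. Integrating by parts $M+1-k$ times in the Fourier transform of $\p_x^ky$ gives
\begin{equation}\label{Xsmall}
\tn y_0\le C_J\|y\|_{C^{M+1}} .
\end{equation}
We also note that
\begin{equation}\label{gevrey}
\X^0(K_h,\infty)\subset G^{1,\lambda}\quad\text{if $\phi>0$ on $[0,1]$}.
\end{equation}
Indeed, on a complex neighborhood of $[0,1]$ we then have $|\p_t^ny|\le C\sup_\tau|\tau|^ne^{-c|\tau|^s}\le C^{n+1}(n!)^\lambda$, and Cauchy's estimates apply.

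The weight $\Phi(z,\cdot)$ is subadditive, so that $\Y^0$ is a Banach algebra. We call \emph{cutoff} a real compactly supported function $\chi(t)$ which is Gevrey of some order $\lambda'\in(1,\lambda)$. It satisfies $|\hat\chi(\tau)|\le Ce^{-c|\tau|^{1/\lambda'}}$. Since $\langle\tau+\tau'\rangle^m\le2\jt^m+C_m\langle\tau'\rangle^m$, multiplication by a cutoff is bounded on all the spaces $\Y^m$, $\X^m$, and it is tame.

Below, $P_m$ denotes various polynomials with nonnegative coefficients and no constant term.

\begin{lemma}\label{lem:F}
There is $C>0$ such that, if $\tn u_0,\tn v_0\le1/C$, then
\begin{align}
\|F(u)-F(v)\|_0&\le C(\tn u_0+\tn v_0)\tn{u-v}_0,\label{F0}\\
\|F(u)\|_m&\le C\tn u_0\tn u_m+P_m(\tn u_{m-1}),\qquad m=1,2,\dots\label{Fm}
\end{align}
The constant $C$ does not depend on $m$ or $\nu$, and $P_m$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
The algebra property gives \eqref{F0}. Put $x_j:=\tn u_j$. For a monomial of degree $k\ge2$, we use $\langle\tau_1+\dots+\tau_k\rangle^m\le(\langle\tau_1\rangle+\dots+\langle\tau_k\rangle)^m$ and expand. There are $k$ pure powers. Each of the at most $k^m$ other terms involves at most $\min(k,m)$ variables, with exponents less than $m$. The norm of the monomial in $\Y^m$ is thus at most
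\[
k\,x_0^{k-1}x_m+k^m\,x_{m-1}^{\min(k,m)}\,x_0^{\max(k-m,0)} .
\]
We multiply by $C^{|\vec p|}$, where $k=|\vec p|$, and sum over $\vec p$. The series converge under a smallness condition on $x_0$ that does not depend on $m$.
\end{proof}

\subsection{Abstract existence result}

\begin{lemma}\label{lem:fix}
Let $J$ be $\R$ or a compact interval, and let $\E:\Y^0_J\to\X^0_J$ be tame. Let $\eta_0>0$ be small enough. If $v\in\X^\infty$ and $w_*\in\X_J^\infty$ satisfy $\tn v_0,\tn{w_*}_0\le\eta_0$, then
\[
w\longmapsto w_*+\E\big(F(v+w)-F(v)\big)
\]
is a contraction of the closed ball of radius $2\eta_0$ of $\X^0_J$. Its fixed point belongs to $\X_J^\infty$ and satisfies $\tn w_m\le P_m(\tn v_m+\tn{w_*}_m)$ for all $m\in\N$.
\end{lemma}

\begin{proof}
By \eqref{F0}, the Lipschitz constant is at most $1/2$ for small $\eta_0$. The iterates $w_k$ starting from $0$ thus converge in $\X^0$, with $\tn{w_k}_0\le2\tn{w_*}_0$. By \eqref{Fm} and tameness,
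\[
\tn{w_{k+1}}_m\le\tn{w_*}_m+C\eta_0\big(\tn{w_k}_m+\tn v_m\big)+P_m\big(\tn{w_k}_{m-1}+\tn v_{m-1}\big),
\]
where $C$ does not depend on $m$. If $C\eta_0\le1/2$, an induction on $m$ gives the announced bound for $\sup_k\tn{w_k}_m$. It passes to the limit by Fatou's lemma.
\end{proof}

\subsection{Application to the semi-linear PDE}
Let $\ell\in\C\setminus\{0\}$. To a function $u$ on $S$ and to each root $\kappa$ of $\kappa^M=\ell$ we associate the \emph{amplitude}
\[
c_\kappa:=\sum_{k<M}\kappa^{M-1-k}u^{(k)},\qquad\text{so that}\qquad u^{(k)}=\frac1M\sum_\kappa\kappa^{k+1-M}c_\kappa\quad(k<M).
\]
The equation $u^{(M)}-\ell u=g$ is equivalent to the $M$ equations $c_\kappa'=\kappa c_\kappa+g$. Each amplitude may therefore be prescribed freely at its own point $b\in S$, and then
\begin{equation}\label{duhamel}
c_\kappa(z)=e^{\kappa(z-b)}c_\kappa(b)+\int_b^ze^{\kappa(z-w)}g(w)\,dw .
\end{equation}

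We say that $b$ is \emph{admissible} for $(\omega,\tau)\in\Omega\times\R$ if it maximizes on $S$ the concave function $z\mapsto|\tau|^s\Re(\omega z)+\Phi(z,\tau)$. This function is at most $|\tau|^sh(\omega)$. Hence a point $b\in S$ is admissible for every $\tau$ in each of the following cases:
\begin{align}
&\Re(\omega b)=h(\omega)\qquad(\text{and then }\phi(b)=0);\label{A1}\\
&\nu=\infty,\quad b=0\quad\text{and}\quad h(\omega)=\phi(0).\label{A2}
\end{align}

\begin{lemma}\label{lem:ode}
Let $A\ge1$, and assume $A^{-1}\jt^s\le|\ell|^{1/M}\le A\jt^s$. Then $[u]_\tau$ and $\sum_\kappa|c_\kappa|_\tau$ are comparable. If moreover $u^{(M)}-\ell u=g$, $|\kappa-\omega|\tau|^s|\le A$ and $b$ is admissible for $(\omega,\tau)$, then
\[
|c_\kappa|_\tau\le C\big(e^{\Phi(b,\tau)}|c_\kappa(b)|+|g|_\tau\big).
\]
The constants depend only on $A$, $M$ and $S$.
\end{lemma}

\begin{proof}
The first claim follows from the formulas relating $u$ and its amplitudes. A concave function is nonincreasing along any segment starting at a maximum point. So $|e^{\kappa(z-w)}|e^{\Phi(z,\tau)}\le Ce^{\Phi(w,\tau)}$ for $w\in[b,z]$, and we conclude with \eqref{duhamel}.
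\end{proof}

Since $V$ has order at most $M-2$, we have
\begin{equation}\label{Vsmall}
|Vu|_\tau\le C\jt^{-s}[u]_\tau .
\end{equation}

For the operator $L$ at a frequency $\tau$ with $\pm\tau>0$, we have $\ell=\zeta(i\tau)^N$, and the roots are $\kappa=\omega|\tau|^s$, $\omega\in\Omega_\pm$. Suppose that for each $\omega\in\Omega$ we are given a point $b_\omega$ that is admissible for $(\omega,\tau)$ for all $\tau$. For $\tau_0\ge1$ we define $\Lambda_\tau u\in\C^M$ by
\[
\Lambda_\tau u:=
\begin{cases}
\big(u^{(k)}(0)\big)_{k<M}&\text{if }|\tau|<\tau_0,\\
\big(e^{\Phi(b_\omega,\tau)}c_{\omega|\tau|^s}(b_\omega)\big)_{\omega\in\Omega_\pm}&\text{if }\pm\tau\ge\tau_0 .
\end{cases}
\]
Note that $|\Lambda_\tau u|\le C[u]_\tau$.

\begin{proposition}\label{prop:amp}
Let $\tau_0$ be large enough. Let $a:\R\to\C^M$ be such that $a_m:=\int\jt^m|a(\tau)|\,d\tau$ is finite for all $m$, with $a_0$ small enough. Then there is $y\in\X^\infty$ such that
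\[
Ly=F(y),\qquad\Lambda_\tau\hat y(\cdot,\tau)=a(\tau)\ \text{ for a.e. }\tau,
\]
and $\tn y_m\le P_m(a_m)$ for all $m\in\N$. It is the only solution in $\X^\infty$ within a fixed ball of $\X^0$ centered at $0$.
\end{proposition}

\begin{proof}
The problem $u^{(M)}-\zeta(i\tau)^Nu-Vu=g$, $\Lambda_\tau u=a$ has a unique solution, and $[u]_\tau\le C(|a|+|g|_\tau)$ uniformly in $\tau$. For $|\tau|\ge\tau_0$, this follows from Lemma \ref{lem:ode}, \eqref{Vsmall} and a Neumann series. For $|\tau|<\tau_0$, the weights are bounded and we have a Cauchy problem for a linear ordinary differential equation.

The nonlinear problem is therefore equivalent to $y=w_*+\E F(y)$, where $\tn{w_*}_m\le Ca_m$ and $\tn{\E g}_m\le C\|g\|_m$. We apply Lemma \ref{lem:fix} with $v=0$ and $J=\R$.
\end{proof}

The next result shows that the boundary conditions force a definite amount of Gevrey regularity in time.

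\begin{proposition}\label{prop:reg}
Let $h$ be given by \eqref{hpoly} with $\e=0$, and let $S=[0,1]$. Let $y\in\X^\infty(S,0)$ satisfy $Ly=F(y)$ and $\Bo y=0$, and assume that its norm $x_0$ in $\X^0(S,0)$ is small enough. Then $y\in\X^\infty(S,\infty)$, and its norm in $\X^0(S,\infty)$ is at most $Cx_0$.
\end{proposition}

\begin{proof}
We add the index $\nu$ to the norms. Let $u:=\hat y(\cdot,\tau)$ and $g:=\widehat{F(y)}(\cdot,\tau)$. We claim that, uniformly in $\tau$ and $\nu$,
\begin{equation}\label{apriori}
[u]_{\tau,\nu}\le C\big([u]_{\tau,0}+|g|_{\tau,\nu}\big).
\end{equation}
This is clear for bounded $\tau$. Let $\pm\tau$ be large. By \eqref{Vsmall} and Lemma \ref{lem:ode}, it suffices to bound each $|c_\kappa|_{\tau,\nu}$ by $C([u]_{\tau,0}+|g+Vu|_{\tau,\nu})$.

If $\rho=0$, then for each $\omega$ one of the points $0$, $1$ satisfies \eqref{A1}, and Lemma \ref{lem:ode} gives the bound.

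If $\rho>0$, then $\rho=\rho_d$ is the real part of a point of $\Omega$, and it follows that $\phi(x)=\rho(1-x)$ on $[0,1]$. Thus $\Phi(x,\tau)=r(1-x)|\tau|^s$ for some $r=r(\tau,\nu)\in[0,\rho]$. When $\Re\omega\ge r$, the point $1$ is admissible and $\Phi(1,\tau)=0$, so that Lemma \ref{lem:ode} gives the bound. This covers at least $d$ consecutive points of $\Omega_\pm$. The condition $\Bo u=0$ reads $\sum_\kappa B_i(\kappa)\,\kappa c_\kappa(0)=0$ for all $i$. By Lemma \ref{lem:vdm}, the values at $0$ of these $d$ amplitudes control those of all the others. When $\Re\omega<r$ the point $0$ is admissible, and Lemma \ref{lem:ode} gives the bound again. This proves \eqref{apriori}.

For $\nu<\infty$ all the norms $\tn y_{m,\nu}$ are finite, and \eqref{apriori} yields
\[
\tn y_{m,\nu}\le C\tn y_{m,0}+C\|F(y)\|_{m,\nu},
\]
with $C$ independent of $m$ and $\nu$. The function $x(\nu):=\tn y_{0,\nu}$ is continuous, and $x(\nu)\le Cx_0+C'x(\nu)^2$ as long as Lemma \ref{lem:F} applies. If $x_0$ is small, it follows that $x(\nu)\le2Cx_0$ for all $\nu<\infty$. Then \eqref{Fm} and an induction on $m$ bound $\tn y_{m,\nu}$ uniformly in $\nu$. We conclude by monotone convergence.
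\end{proof}

\section{Correspondence between the jets in space and in time}\label{s:jets}

Let $y=\sum y_{k,n}z^kt^n/(k!\,n!)$ be a formal series. We call $q:=k+\lambda n$ the \emph{degree} of the index $(k,n)$, and we write $q!:=\Gamma(q+1)$. Equation \eqref{normal} reads
\begin{equation}\label{rec}
y_{k+M,n}-\zeta y_{k,n+N}=g_{k,n},\qquad g:=Vy+F(y).
\end{equation}
Both indices on the left have degree $q+M$, while $g_{k,n}$ only involves coefficients of degree at most $q+M-1$. We argue by induction on the degree. A formal solution is uniquely determined by its coefficients with $n<N$, and also by its coefficients with $k<M$. Either family can be chosen freely, as long as $y_{0,0},\dots,y_{M-1,0}$ are small.

The following estimate is a two-sided version of the jet estimate in \cite[Section 4]{LRR}.

\begin{proposition}\label{prop:jets}
Let $R_1\ne R_2$ be positive, let $f$ be holomorphic over $\overline D(0,R_1)$, and let $\mu_{k,n}:=R_1^kR_2^{\lambda n}/q!$. Let $I$ be the set of indices $\{n<N\}$ if $R_2<R_1$, and $\{k<M\}$ if $R_1<R_2$. If $y$ is a formal solution and
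\[
\delta:=\sum_{(k,n)\in I}(1+q)^{M-1}\mu_{k,n}|y_{k,n}|
\]
is small enough, then the same sum over $\N^2$ is at most $C\delta$.
\end{proposition}

\begin{proof}
For an integer $j$, let
\[
\mathcal N_j(u):=\sum_{q\le j}\mu_{k,n}|u_{k,n}|,\qquad Z_j:=\sum_{q\le j}(1+q)^{M-1}\mu_{k,n}|y_{k,n}| .
\]
As $\Gamma$ is log-convex, $(a+b)!/(a!\,b!)$ is nondecreasing in $a,b\ge0$. Hence
\[
\binom k{k'}\binom n{n'}\le\binom{k+n}{k'+n'}\le\frac{q!}{q'!\,(q-q')!},\qquad q':=k'+\lambda n',
\]
and $\mathcal N_j$ is submultiplicative. Moreover $\mathcal N_{j-M}(\p_z^iy)\le CZ_{j-1}$ for $i<M$. Therefore $\mathcal N_{j-M}(g)\le CZ_{j-1}$, provided that $Z_{j-1}$ is below a fixed threshold.

For each index outside $I$, we use \eqref{rec} to express the coefficient through the other term of the left-hand side. The ratio of the two weights is $\vartheta:=\min(R_1/R_2,R_2/R_1)^M<1$, and both weights are at most $C\mu_{k,n}/(1+q)$. Thus
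\[
Z_j\le\delta+\vartheta Z_j+C\sum_{q\le j-M}\frac{\mu_{k,n}|g_{k,n}|}{1+q}.
\]
We split the last sum at $q=j_0-M$, where $j_0\ge2M$, and obtain
\[
Z_j\le C\delta+CZ_{\min(j,j_0)-1}+\frac C{j_0}Z_{j-1},
\]
with $C$ independent of $j$ and $j_0$. Fix $j_0\ge2C$. Starting from $Z_{-1}=0$, finitely many steps give $Z_j\le C'\delta$ for $j\le j_0$. An induction then gives $Z_j\le C''\delta$ for all $j$. For small $\delta$ the threshold is never reached.
\end{proof}

The next lemma is Mityagin's theorem \cite{Mi} (see also \cite[Appendix A]{DL}), written on the Fourier side. We include a short proof of the form that we need.

\begin{lemma}\label{lem:borel}
Let $R_3>0$ and $r>0$.
\begin{enumerate}
\item Assume $r<R_3\cos\beta$. Let $D_n\in\ker B$ satisfy $|D_n|\le(\lambda n)!/R_3^{\lambda n}$ for all $n$. There is $W:\R\to\ker B$ such that $W^{(n)}(0)=D_n$ for all $n$ and
\[
\int_\R\jt^me^{r|\tau|^s}|\hat W(\tau)|\,d\tau\le C_m\qquad\forall m\in\N,
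\]
where $C_m$ does not depend on the sequence $(D_n)$.
\item Assume $r>R_3\cos\beta$. No scalar function $W$ with $\int e^{r|\tau|^s}|\hat W|\,d\tau<\infty$ satisfies $W^{(n)}(0)=(\lambda n)!/R_3^{\lambda n}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pick $R'\in(r/\cos\beta,R_3)$. The series
\[
\Psi(w):=\sum_{n\ge0}\frac{R'^{\lambda(n+1)}D_n}{2\pi\lambda\,\Gamma(\lambda(n+1))}\,w^n
\]
converges normally for $|w|\le1$. For $\tau>0$, we set
\[
\hat W(\pm\tau):=\int_{-\pi/2}^{\pi/2}\exp\big(-R'e^{is\theta}\tau^s\big)\,e^{i\theta}\,\Psi(\mp ie^{i\theta})\,d\theta .
\]
Then $|\hat W(\tau)|\le Ce^{-R'|\tau|^s\cos\beta}$, which gives the estimate. Since $\int_0^\infty\tau^ne^{-v\tau^s}d\tau=\lambda\Gamma(\lambda(n+1))v^{-\lambda(n+1)}$ for $\Re v>0$, we have
\[
W^{(n)}(0)=\frac{\lambda\Gamma(\lambda(n+1))}{R'^{\lambda(n+1)}}\sum_\pm\int_{-\pi/2}^{\pi/2}(\mp ie^{i\theta})^{-n}\,\Psi(\mp ie^{i\theta})\,d\theta .
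\]
The two arcs make up the unit circle, so that the right-hand side is $D_n$.

(2) The Mittag-Leffler function $E_\lambda(z):=\sum z^n/(\lambda n)!$ satisfies
\[
|E_\lambda(z)|\le C\big(1+e^{\Re z^s}\big),\qquad|\arg z|\le\pi,
\]
by its classical asymptotic expansion \cite[\S18.1]{Er}. Hence $w\mapsto\int E_\lambda(i\tau w)\hat W(\tau)\,d\tau$ is holomorphic in a neighborhood of the interval $[0,(r/\cos\beta)^\lambda)$, which contains $R_3^\lambda$. Its Taylor series at $0$ is $\sum W^{(n)}(0)w^n/(\lambda n)!$. This series therefore cannot be that of $(1-w/R_3^\lambda)^{-1}$.
\end{proof}

\section{Solutions with prescribed support in time}\label{s:inv}

In this section $N\le2$, $h$ is given by \eqref{hpoly}, $S=K_h$, and $J=[t_1,t_2]$ with $t_1<t_2$.

\begin{proposition}\label{prop:inv}
Let $\nu\in\{0,\infty\}$.
\begin{enumerate}
\item There is a tame operator $\E_J:\Y_J^0\to\X_J^0$ such that $L\E_Jg=g$ for all $g$. If $\nu=\infty$, we have in addition $\Bo\E_Jg=0$.
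\item Let $\nu=\infty$. Let $v\in\X^\infty$ be such that $\Bo v$ vanishes to infinite order at $t_1$ and $t_2$. There is $w_*\in\X^\infty_J$ such that $Lw_*=0$, $\Bo(v+w_*)=0$ on $J$, and $\tn{w_*}_m\le C_m\tn v_{m+N+2}$ for all $m\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Forward and backward solution operators.} Fix a large number $\gamma$, and let
\[
L_\pm:=\p_z^M-\zeta(\p_t\pm\gamma)^N,\qquad\Theta_\pm:=\{\theta\in\C:\ \theta^M=\zeta(\pm1)^N\}.
\]
At the frequency $\tau$, the roots associated with $L_\pm$ are $\kappa=\theta\xi$, where $\theta\in\Theta_\pm$ and $\xi:=(\gamma\pm i\tau)^s$. The modulus $|\xi|$ is comparable to $\jt^s$. Moreover $\theta\xi-\omega|\tau|^s$ is bounded, where $\omega$ is one of the two points $\theta e^{i\beta},\theta e^{-i\beta}$ of $\Omega$, depending on the sign of $\tau$.

By Lemma \ref{lem:geo}(1), a single point $v_\theta$ satisfies \eqref{A1} for both of these values of $\omega$. We define $G_\pm g$ as the solution of $L_\pm u=g$ whose amplitudes satisfy $c_{\theta\xi}(v_\theta)=0$ for all $\theta$ and $\tau$. By Lemma \ref{lem:ode}, $[\widehat{G_\pm g}]_\tau\le C|\hat g|_\tau$.

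Assume now that $\nu=\infty$. Lemma \ref{lem:geo}(2) provides a set $\Theta_\pm'$ of $M-d$ consecutive points $\theta$ for which \eqref{A2} holds with both values of $\omega$. Given $\psi:\R\to\C^{M-d}$, we define $H_\pm\psi$ by
\[
\widehat{H_\pm\psi}(z,\tau):=\sum_{\theta\in\Theta'_\pm}\alpha_\theta e^{\theta\xi z},\qquad\text{where}\quad\sum_{\theta\in\Theta_\pm'}B_i(\theta\xi)\alpha_\theta=\hat\psi_i(\tau)\quad\forall i .
\]
For large $\gamma$ this system is solvable, by Lemma \ref{lem:vdm}. We have $L_\pm H_\pm\psi=0$ and $\Bo H_\pm\psi=\psi$. Lemmas \ref{lem:ode} and \ref{lem:vdm} give
\begin{equation}\label{Hest}
[\widehat{H_\pm\psi}]_\tau\le Ce^{\phi(0)|\tau|^s}\sum_i\jt^{s(M-1-m_i)}|\hat\psi_i(\tau)| .
\end{equation}
If $\psi=\Bo u$, the right-hand side is at most $C[\hat u]_\tau$.

We set $\E_\pm:=G_\pm$ if $\nu=0$, and $\E_\pm:=G_\pm-H_\pm\Bo G_\pm$ if $\nu=\infty$. These are tame right inverses of $L_\pm$, and $\Bo\E_\pm=0$ if $\nu=\infty$.

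Let $g$ and $\psi$ be supported in $J$. The points $v_\theta$ and the set $\Theta'_+$ do not depend on $\tau$. Hence the formulas for $\widehat{\E_+g}$ and $\widehat{H_+\psi}$ extend holomorphically in $\sigma=i\tau$ to the half-plane $\Re\sigma\ge0$. There they are bounded by $Ce^{C|\sigma|^s-t_1\Re\sigma}$. By Lemma \ref{lem:supp}, $\E_+g$ and $H_+\psi$ vanish for $t\le t_1$. In the same way, $\E_-g$ and $H_-\psi$ vanish for $t\ge t_2$.

\emph{Step 2. An inverse modulo a compact operator.} Choose cutoffs $\chi_\pm$ such that
\[
\chi_++\chi_-=1\text{ on }J,\qquad\supp\chi_+\subset(-\infty,t_2),\qquad\supp\chi_-\subset(t_1,\infty).
\]
By Step 1, $\E':=\chi_+\E_++\chi_-\E_-$ is a tame operator from $\Y_J^0$ to $\X^0_J$. On $\Y_J^0$ we have
\[
L\E'=I+\mathcal K,\qquad\mathcal K:=\sum_\pm(L\chi_\pm-\chi_\pm L_\pm)\E_\pm .
\]
The operator $L\chi_\pm-\chi_\pm L_\pm$ is a sum of terms $\chi V_k\p_z^k$ with $k\le M-2$ and $\chi\p_t^j$ with $j\le N-1$, where $\chi$ stands for a cutoff. As $s(M-1)=N-s$, each term maps $\X^m$ boundedly to $\Y^{m+s_0}$ for all real $m\ge0$, with $s_0:=\min(s,1-s)>0$.

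Each term is also compact from $\X^0$ to $\Y^0$. Indeed, consider the image of the unit ball. The gain $s_0$ makes the contribution of the frequencies $|\tau|>n$ uniformly small as $n\to\infty$. On $S\times[-n,n]$, the Fourier transforms are convolutions with $\hat\chi$ and involve at most $M-2$ derivatives in $z$. They are thus uniformly bounded and uniformly Lipschitz in $(z,\tau)$, and Ascoli's theorem applies.

Consequently $I+\mathcal K$ is a Fredholm operator on $\Y^0_J$.

\emph{Step 3. Removal of the cokernel.} Let $\mathcal D\subset\Y_J^\infty$ be the space of the $g$ such that $\sup_z|\hat g(z,\tau)|=O(e^{-A|\tau|^s})$ for every $A$. It is dense in $\Y_J^0$. To see this, write $g=\chi_+g+\chi_-g$. Then convolve the two terms in time with approximate identities made of cutoffs, supported in $[0,1/n]$ and in $[-1/n,0]$ respectively.

For $g\in\mathcal D$, let $\mathcal Qg$ be the solution of $Lu=g$ with zero Cauchy data at $z=0$, computed frequency by frequency. Its Fourier transform is entire in $\sigma=i\tau$. Gronwall's lemma, applied to the vector $\big((1+|\sigma|)^{s(M-1-k)}\p_z^k\hat u\big)_{k<M}$, bounds this vector by $Ce^{C|\sigma|^s}\sup_z|\hat g|$. Hence $\mathcal Qg\in\X^\infty$. By Lemma \ref{lem:supp}, used in both directions of time, $\mathcal Qg$ is supported in $J$. Clearly $\Bo\mathcal Qg=0$.

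The range of $I+\mathcal K$ is closed and has finite codimension. By density, it has a finite dimensional complement $\mathcal D_0\subset\mathcal D$. There are thus bounded operators $\mathcal A:\Y_J^0\to\Y_J^0$ and $\Pi:\Y^0_J\to\mathcal D_0$ with $(I+\mathcal K)\mathcal A+\Pi=I$. We set
\[
\E_J:=\E'\mathcal A+\mathcal Q\Pi .
\]
Then $L\E_J=I$, and $\Bo\E_J=0$ if $\nu=\infty$.

It remains to check that $\mathcal A$ is tame. Let $g\in\Y^m_J$ with $m\ge1$. Repeated use of the identity $\mathcal Ag=g-\Pi g-\mathcal K\mathcal Ag$ shows that $\mathcal Ag\in\Y^m$, and that
\[
\|\mathcal Ag\|_m\le\|g\|_m+C_m\|g\|_0+C_m\|\mathcal Ag\|_{m-s_0}\le\|g\|_m+\tfrac12\|\mathcal Ag\|_m+C_m'\|g\|_0 .
\]
This proves (1).

\emph{Step 4. Proof of (2).} Let $\psi:=\mathbf 1_J\Bo v$ and $u_0:=\chi_+H_+\psi+\chi_-H_-\psi$. By Lemma \ref{lem:cut} with $r=\phi(0)$ and by \eqref{Hest}, we have $\tn{H_\pm\psi}_m\le C_m\tn v_{m+N+2}$. By Step 1, $u_0\in\X_J^\infty$ and $\Bo u_0=\psi$. By Step 2, the function $Lu_0=\sum_\pm(L\chi_\pm-\chi_\pm L_\pm)H_\pm\psi$ belongs to $\Y_J^\infty$, and $\|Lu_0\|_m\le C_m\tn v_{m+N+2}$. We take $w_*:=\E_JLu_0-u_0$.
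\end{proof}

\begin{remark}\label{rk:real}
The map $u\mapsto u^\sharp$, where $u^\sharp(z,t):=\overline{u(\bar z,t)}$, is an isometry of all our spaces. It commutes with $L$ and $F$, and $\Bo u^\sharp=\overline{\Bo u}$. We replace $\E_Jg$ by $\frac12(\E_Jg+(\E_Jg^\sharp)^\sharp)$ and, when $v=v^\sharp$, we replace $w_*$ by $\frac12(w_*+w_*^\sharp)$. The fixed points built from real data are then real on $[0,1]$.
\end{remark}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{s:proofs}

We start with an observation that will be used twice. Let $h$ be given by \eqref{hpoly} with $\e=0$, and suppose that $0\go Y\go0$. We place the two solutions on $[-T,0]$ and $[0,T]$, and extend by zero. The state at a given time determines all the time derivatives, so that the resulting solution $y$ is smooth on $[0,1]\times\R$. For small $\eta$, \eqref{Xsmall} and Proposition \ref{prop:reg} give
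\begin{equation}\label{loop}
y\in\X^\infty([0,1],\infty),\qquad\tn y_0\le C\eta,\qquad Y^t(\cdot,0)=Y .
\end{equation}
Note also that the states of a smooth solution of \eqref{eq}-\eqref{bc} belong to $\Comp$, as one sees by differentiating \eqref{bc} in time.

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Choose $R^*<R_3<R_2<R_1<R$ such that $f$ is holomorphic over $\overline D(0,R_1)$, and choose $r$ with $\rho_1<r<R_3\cos\beta$. For $j=0,1$, let $(y^j_{k,n})$ be the coefficients of the formal solution associated with $Y_j\in(\mathcal R_{R,C})^N\cap\Comp$. The vectors $D_n^j:=(y^j_{k,n})_{k<M}$ belong to $\ker B$. By Proposition \ref{prop:jets}, for small $C$,
\[
|D_n^j|\le C'C\,(\lambda n)!/R_3^{\lambda n}.
\]
Let $W_j$ be the function given by Lemma \ref{lem:borel}(1) for this sequence. If the data are real, we replace it by its real part. Let $\chi$ be a cutoff supported in $(-T,T)$ and equal to $1$ near $0$. We set
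\[
W(t):=(\chi W_0)(t)+(\chi W_1)(t-T)\in\ker B .
\]
For each $m$, the integral $\int\jt^me^{r|\tau|^s}|\hat W|\,d\tau$ is finite and tends to $0$ with $C$.

We now take $h\equiv r$, $S=K_h$ and $\nu=\infty$. For each $z\neq0$ there is $\omega\in\Omega$ with $|\arg(\omega z)|\le\beta$. So $K_h\subset\overline D(0,r/\cos\beta)$, and $f$ is holomorphic over $K_h$. By \eqref{A2} we may take $b_\omega=0$ for all $\omega$. Prescribing $\Lambda_\tau\hat y$ then amounts to prescribing the Cauchy data at $z=0$. Proposition \ref{prop:amp} provides a solution $y\in\X^\infty$ with $Y^x(0,t)=W(t)$, which is real if $W$ is, by uniqueness. It satisfies \eqref{bc}. By \eqref{Csmall}, $\|y\|_{C^{M+1}}\le\eta$ for small $C$. As $\phi\ge r-\rho_1>0$ on $[0,1]$, we have $y\in G^{1,\lambda}$ by \eqref{gevrey}.

The Taylor series of $y$ at $(0,jT)$ is a formal solution whose coefficients with $k<M$ are the $y^j_{k,n}$. Hence all its coefficients are the $y_{k,n}^j$. The analytic functions $Y^t(\cdot,jT)$ and $Y_j$ thus have the same jet at $0$, and they agree on $[0,1]$.

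(2) Choose $R<R_1<R_2<R_3<\rho/\cos\beta$ and a real unit vector $\mathbf e\in\ker B$. For small $\delta>0$, consider the formal solution defined by
\[
(y_{k,n})_{k<M}=\delta\,\frac{(\lambda n)!}{R_3^{\lambda n}}\,\mathbf e,\qquad n\in\N .
\]
By Proposition \ref{prop:jets}, $|y_{k,n}|\le C'\delta\,k!/R^k$ for $n<N$. Hence the real state $Y:=(\sum_ky_{k,n}x^k/k!)_{n<N}$ belongs to $(\mathcal R_{R,C'\delta})^N\cap\Comp$. Suppose that $0\go Y\go0$, with $\eta$ so small that \eqref{loop} holds. Then $W(t):=\delta^{-1}\mathbf e\cdot Y^x(0,t)$ contradicts Lemma \ref{lem:borel}(2) with $r=\phi(0)=\rho$.

If $f$ is linear, then $Y$ is proportional to $\delta$. Solutions of any size can then be scaled down, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Let $h$ be given by \eqref{hpoly} and let $S=K_h$. For the first assertion we take $\e=0$. For the second one, we take $\e>0$ so small that $f$ is holomorphic over $K_h$ and that $K_h$ lies in the interior of the given neighborhood. In both cases, $Y_0,Y_1\in A^\infty(S)^N\cap\Comp$ have norm at most $\delta$ in $A^p(S)^N$. We set
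\[
n_1:=M+2N+3,\qquad n_2:=n_1+M+2,\qquad p:=(M+1)n_2 .
\]
In this proof, a quantity is called small if it tends to $0$ with $\delta$, uniformly in the data.

\emph{Step 1. An approximate solution.} Let $y_n^j\in A^\infty(S)$ be the coefficients of the formal solution in $t$ associated with $Y_j$. Let $\chi$ be a cutoff equal to $1$ near $0$ and supported in $|t|<\min(1,T)$. Following the usual proof of Borel's theorem, we put
\[
v(z,t):=\sum_{j=0,1}\sum_{n\ge0}\chi\big(\ell_n(t-jT)\big)\,y_n^j(z)\frac{(t-jT)^n}{n!}.
\]
Here $\ell_n=1$ for $n\le n_2$. For $n>n_2$, we choose $\ell_n\ge1$ so large that the derivatives of order less than $n$ of the $n$th terms are bounded by $2^{-n}\delta$. Then $v\in C^\infty(\R;A^\infty(S))$ vanishes for $t\notin[-1,T+1]$. Its derivatives of order at most $n_2$ are small. Its states at the times $0$ and $T$ are $Y_0$ and $Y_1$. The error $g:=Lv-F(v)$ vanishes to infinite order at $t=-1,0,T,T+1$.

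\emph{Step 2. An exact solution without boundary condition.} Take $\nu=0$, and let $J$ be one of the intervals $[-1,0]$, $[0,T]$, $[T,T+1]$. Then $\mathbf 1_Jg\in\Y_J^\infty$, and both $\|\mathbf 1_Jg\|_{n_1}$ and $\tn v_{n_1}$ are small. By Proposition \ref{prop:inv}(1) and Lemma \ref{lem:fix}, there is $w_J\in\X^\infty_J$, small in $\X^{n_1}$, such that
\[
w_J=-\E_J(\mathbf 1_Jg)+\E_J\big(F(v+w_J)-F(v)\big).
\]
The function $v+w_J$ solves \eqref{normal} for $t\in J$, and $w_J$ vanishes to infinite order at the ends of $J$. Therefore $v_1:=v+\sum_Jw_J\in\X^\infty(S,0)$ solves \eqref{normal} on $S\times\R$. Its states at the times $0$ and $T$ are still $Y_0$ and $Y_1$.

\emph{Step 3. Gevrey regularity inside the polygon.} By Lemma \ref{lem:geo}(1), we can choose points $b_\omega$ satisfying \eqref{A1}. As $\phi(b_\omega)=0$, the map $\Lambda_\tau$ is the same for $\nu=0$ and $\nu=\infty$, for a common large $\tau_0$. We apply Proposition \ref{prop:amp} with $\nu=\infty$ and $a(\tau):=\Lambda_\tau\hat v_1(\cdot,\tau)$. The solution obtained is $v_1$, by the uniqueness for $\nu=0$. Hence $v_1\in\X^\infty(S,\infty)$, and $v_1$ is small in $\X^{n_1}(S,\infty)$.

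\emph{Step 4. The boundary condition.} Take $\nu=\infty$ and $J=[0,T]$. Since $Y_0,Y_1\in\Comp$, the function $\Bo v_1$ vanishes to infinite order at $0$ and $T$. Let $w_*$ be given by Proposition \ref{prop:inv}(2) applied to $v_1$. It is small in $\X^{M+N+1}$. By Lemma \ref{lem:fix}, there is $w\in\X_J^\infty$, small in $\X^{M+N+1}$, such that
\[
w=w_*+\E_J\big(F(v_1+w)-F(v_1)\big).
\]
Then $y:=v_1+w$ solves \eqref{normal}, satisfies $\Bo y=0$ on $[0,T]$, and joins $Y_0$ to $Y_1$. By \eqref{Csmall}, $\|y\|_{C^{M+1}}\le\eta$ for small $\delta$. By Remark \ref{rk:real}, $y$ is real for real data. If $\e>0$, then $\phi\ge\e$ on $[0,1]$, and $y\in G^{1,\lambda}$ by \eqref{gevrey}.

(2) Let $y$ be as in \eqref{loop}, and let $\nu=\infty$. We take $b_\omega=1$ if $\Re\omega\ge\rho$, and $b_\omega=0$ otherwise. By \eqref{A1} and \eqref{A2}, these points are admissible both for $S=K$ and for $S=[0,1]$. Proposition \ref{prop:amp}, with $S=K$ and $a(\tau):=\Lambda_\tau\hat y(\cdot,\tau)$, gives a solution in $\X^\infty(K,\infty)$. For small $\eta$, its restriction to $[0,1]\times\R$ is $y$, by the uniqueness for $S=[0,1]$. Hence $Y\in A^\infty(K)^N$.
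\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $h$ be given by \eqref{hpoly} with $\e=0$. Here $\zeta=-i^M$ and $\rho=\sin\beta$. The roots of $\theta^M=\zeta$ are $\theta=ie^{(4k+2)i\beta}$. For $M/2$ consecutive ones, which we call right roots, $\Re(\theta e^{\pm i\beta})\ge\rho$ with both signs. For the other ones, $\Re(\theta e^{\pm i\beta})<0$ with both signs.

For $\Re\sigma\ge0$ and $\xi:=(\gamma+\sigma)^s$, consider the problem
\begin{equation}\label{bvp}
u^{(M)}-\zeta(\gamma+\sigma)u-Vu=g,\qquad\Bo u=0,\qquad c_{\theta\xi}(1)=a_\theta\ \text{ for the right roots}.
\end{equation}
If $V=0$, we integrate the right amplitudes from $1$. We then get the values at $0$ of the other amplitudes from Lemma \ref{lem:vdm}, and integrate them from $0$. On $[0,1]$, all the exponentials in \eqref{duhamel} are bounded by $1$, so that
\[
\sum_{k<M}|\xi|^{M-1-k}\sup_{[0,1]}|u^{(k)}|\le C\Big(|a|+\sup_{[0,1]}|g|\Big),
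\]
uniformly in $\sigma$ and in large $\gamma$. We fix $\gamma$ so large that a Neumann series extends this to the given $V$. The solution of \eqref{bvp} is then unique, and it depends holomorphically on $\sigma$.

For $\sigma=i\tau$, we have obtained $[u]_\tau\le C(|a|+|g|_\tau)$ when $(S,\nu)=([0,1],0)$. The same bound holds when $(S,\nu)=(K,\infty)$. For large $|\tau|$, this follows from Lemmas \ref{lem:ode} and \ref{lem:vdm} and from \eqref{Vsmall}, since \eqref{A1} holds at $1$ for the right roots and \eqref{A2} holds for the others. For bounded $\tau$, it follows from the bound on the Cauchy data at $0$.

Thus \eqref{bvp} defines operators $u=\mathsf Gg+\mathsf Ha$ in both settings, and they commute with the restriction to $[0,1]$. The operator $\mathsf G$ is tame. By Lemma \ref{lem:supp}, if $g$ has compact support in time and vanishes for $t\le T$, then $\mathsf Gg$ vanishes for $t\le T$.

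Let $y$ be a solution for $0\go Y$. We extend it by zero for $t<0$, and by Seeley's operator \cite{Se} in the variable $t$ for $t>T$. This extension operator is linear and bounded in every $C^k$ norm. The extended function, still denoted by $y$, is smooth and supported in a fixed compact set. It satisfies $\Bo y=0$ and $\|y\|_{C^{M+1}}\le C\eta$.

Let $a(\tau)$ be the vector of the right amplitudes at $1$ of the Fourier transform of $e^{-\gamma t}y$. Let $\chi$ be a fixed cutoff equal to $1$ on the support of $y$. We set
\[
w_*:=\chi e^{\gamma t}\mathsf Ha,\qquad\E g:=\chi e^{\gamma t}\mathsf G(\chi e^{-\gamma t}g).
\]
By uniqueness in \eqref{bvp}, $y=w_*+\E Ly$ on $[0,1]\times\R$. Moreover $w_*\in\X^\infty(K,\infty)$, and $\tn{w_*}_0\le C\eta$ by \eqref{Xsmall}.

For small $\eta$, Lemma \ref{lem:fix} gives $w\in\X^\infty(K,\infty)$ with $w=w_*+\E F(w)$. By the same lemma in $\X^0([0,1],0)$, the restriction of $w$ to $[0,1]\times\R$ is the limit of the iterates $w_0:=y$, $w_{k+1}:=w_*+\E F(w_k)$. Since $w_{k+1}-y=\E(F(w_k)-Ly)$, an induction shows that $w_k=y$ for $t\le T$. Hence $Y=w(\cdot,T)\in A^\infty(K)$.
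\end{proof}

\appendix
\section{Some lemmas of geometry and complex analysis}

\begin{lemma}\label{lem:vdm}
Let $\kappa_j:=\kappa e^{2\pi ij/M}$ for $0\le j<M-d$. For $|\kappa|$ large enough, the square matrix $(\kappa^{-m_l}B_l(\kappa_j))_{l,j}$ is invertible, with a uniformly bounded inverse.
\end{lemma}

\begin{proof}
As $|\kappa|\to\infty$, it tends to the Vandermonde matrix of the distinct numbers $e^{2\pi im_l/M}$.
\end{proof}

The next lemma is the only place where the assumption $N\le2$ of Theorem \ref{thm2} is used.

\begin{lemma}\label{lem:geo}
Let $N\le2$, let $h$ be given by \eqref{hpoly}, and let $\Theta$ be $\Theta_+$ or $\Theta_-$.
\begin{enumerate}
\item We have $\max_{K_h}\Re(\omega z)=h(\omega)$ for all $\omega\in\Omega$. For each $\theta\in\Theta$, the maxima for $\omega=\theta e^{i\beta}$ and $\omega=\theta e^{-i\beta}$ are attained at a common point $v_\theta$.
\item There are $M-d$ consecutive points $\theta\in\Theta$ such that $h(\theta e^{i\beta})=h(\theta e^{-i\beta})=\phi(0)$.
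\end{enumerate}
\end{lemma}

\begin{proof}
As $N\le2$, the angle between consecutive points of $\Omega$ is $2\beta$. So $\theta\notin\Omega$, and $\theta e^{\pm i\beta}$ are the two neighbors of $\theta$ in $\Omega$.

(1) The number $h(\omega)$ is the maximum of $\Re(\omega z)$ on the closed $\e$-neighborhood of $\{1\}\cup\overline D(0,\rho)$. This neighborhood therefore lies in $K_h$, and the first claim follows. Let $v_\theta$ maximize $\Re(\theta z)$ on $K_h$. By Farkas' lemma and Carath\'eodory's theorem, $\theta$ is a positive combination of two linearly independent points of $\Omega$ whose constraints are active at $v_\theta$. The closed sector that they span contains $\theta$, hence also its two neighbors. So $v_\theta$ maximizes both forms $\Re(\theta e^{\pm i\beta}z)$.

(2) We have $\phi(0)=\rho+\e$. The set where $h>\phi(0)$ is $\{\omega\in\Omega:\Re\omega>\rho\}$. It consists of consecutive points, and at most $d-1$ of them lie in each of $\Omega_+$, $\Omega_-$. If $N=1$, it has at most $2d-2$ points, and the $M$ pairs $\{\theta e^{\pm i\beta}\}$ form a partition of $\Omega$. If $N=2$, it has at most $d-1$ points, and these pairs are all the pairs of adjacent points of $\Omega$. In both cases it meets at most $d$ pairs, which are consecutive.
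\end{proof}

\begin{lemma}\label{lem:supp}
Let $U$ be holomorphic near the half-plane $\Re\sigma\ge0$ and integrable on the imaginary axis. Assume that $|U(\sigma)|\le Ce^{C|\sigma|^s-t_1\Re\sigma}$ in this half-plane. Then $\int_\R e^{i\tau t}U(i\tau)\,d\tau=0$ for $t\le t_1$.
\end{lemma}

\begin{proof}
Let $s<s'<1$ and $c>0$. The integral of $e^{\sigma t-c\sigma^{s'}}U(\sigma)$ over the imaginary axis is zero, since we can close the contour in the right half-plane. We let $c\to0$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $r\ge0$, and put $\mathcal M_m(\psi):=\int\jt^me^{r|\tau|^s}|\hat\psi(\tau)|\,d\tau$. Assume that all these numbers are finite, and that $\psi$ vanishes to infinite order at both ends of a compact interval $J$. Then $\mathcal M_m(\mathbf 1_J\psi)\le C_m\mathcal M_{m+2}(\psi)$ for all $m\in\N$.
\end{lemma}

\begin{proof}
Let $\tau\ne0$ and $j,k\in\N$. Integrating by parts $j+k$ times, we get
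\[
|\tau|^{j}|\widehat{\mathbf 1_J\psi}(\tau)|\le|J|\,|\tau|^{-k}\sup_\R|\psi^{(j+k)}|\le|J|\,\mathcal M_j(\psi)\sup_{\tau'}\Big|\frac{\tau'}\tau\Big|^ke^{-r|\tau'|^s}.
\]
Let $X:=r|\tau|^s$ and $k:=\lfloor X/\lambda\rfloor$. The last supremum is $1$ if $k=0$, and $(\lambda k/X)^{\lambda k}e^{-\lambda k}$ otherwise. In both cases it is at most $e^{\lambda-X}$. Taking $j=0$ and $j=m+2$, we obtain
\[
\jt^{m+2}e^{r|\tau|^s}|\widehat{\mathbf 1_J\psi}(\tau)|\le C_m\mathcal M_{m+2}(\psi).
\]
It remains to divide by $\jt^2$ and to integrate.
\end{proof}

\end{document}
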